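# The small-ball factorization, one coordinate at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bongiorno and Goia factor the small-ball probability of a Hilbert-valued random element into a finite-dimensional density, the volume of a ball and a correction factor. We prove their theorem, in the conditional form of their published correction, in a few lines of one-variable calculus. The proof uses fewer hypotheses and gives an error bound at least as good as the stated one. We show by example that the conditional form is needed: the original statement, read literally, is false. The same estimate gives a short proof of the factorization in growing dimension, with a bounded factor in place of $e^{o(d)}$.

## 1. The theorem and previous work

Let $X$ be a square-integrable random element of a real separable Hilbert space. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of its covariance operator, with orthonormal eigenvectors $\xi_j$. Fix a point $x$ and an integer $d\ge1$ with $\lambda_d>0$. Put
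$$
\theta_j=\langle X,\xi_j\rangle,\qquad x_j=\langle x,\xi_j\rangle,\qquad
Y=(\theta_j-x_j)_{j\le d},\qquad T=\|X-x\|^2-|Y|^2 .
$$
The small-ball probability is
$$
\varphi(\varepsilon)=\mathbb P(\|X-x\|<\varepsilon)=\mathbb P(|Y|^2+T<\varepsilon^2).
$$
Write $V_d(\varepsilon)$ for the volume of a ball of radius $\varepsilon$ in $\mathbb R^d$. Write $f_d$ for the density of $(\theta_1,\dots,\theta_d)$, and abbreviate $f_d(x_1,\dots,x_d)$ to $f_d(x)$. There are two possible correction factors:
$$
R^{\rm u}=\mathbb E\big[(1-T/\varepsilon^2)_+^{d/2}\big],\qquad
R=\mathbb E\big[(1-T/\varepsilon^2)_+^{d/2}\,\big|\,Y=0\big].
$$

### Known results

Delaigle and Hall [4, Theorem 4.1] treated independent scores $\theta_j$ with smooth densities. They showed that $\varphi$ is within constant factors of $f_d(x)V_d(\varepsilon)R^{\rm u}$ when $\varepsilon^2/\lambda_d$ is bounded.

Bongiorno and Goia [2] allow dependent scores. We use the numbering of the arXiv version. Their hypotheses are:

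- **(A-1)** $\mathbb EX=0$.
- **(A-2)** $x_j^2\le C_1\lambda_j$ for all $j$.
- **(A-3)** Every $f_n$ is positive and twice differentiable, and $|\partial_i\partial_jf_n|\le Cf_n(x)/\sqrt{\lambda_i\lambda_j}$ on a ball of radius $\rho\ge\varepsilon$ about $(x_1,\dots,x_n)$. The constant $C$ does not depend on $n$.

Their main theorem [2, Theorem 1] asserts that
$$
|\varphi-\varphi_d|\le\frac{C\varepsilon^2}{2\lambda_d}\,\varphi_d, \tag{1}
$$
so that $\varphi\sim\varphi_d$ as $\varepsilon\to0$. Originally $\varphi_d$ was $f_d(x)V_d(\varepsilon)R^{\rm u}$.

The authors' correction [3] replaces $R^{\rm u}$ by $R$. In the proof, it also replaces $f_d$ by the conditional density given $T$, so the derivative bound of (A-3) is applied to that conditional density. This is the form of the theorem that we prove. The correction factor is studied further in [1].

The only proof of (1) known to me is that of [2, 3]. After conditioning on $T$, it makes a $d$-variate Taylor expansion, cancels the gradient term, removes the mixed Hessian terms, and integrates the rest in polar coordinates.

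### Statement

Let $p_t(u)$ be a jointly measurable conditional density of $Y$ given $T=t$. Then $f_d(x)=\mathbb E\,p_T(0)$, which we take to be positive and finite, as in [2]. Conditioning on $Y=0$ is given by Bayes' formula:
$$
f_d(x)\,\mathbb E[h(T)\mid Y=0]=\mathbb E[p_T(0)h(T)]. \tag{2}
$$

**Theorem 1.** *Suppose that, for almost every value $t$ of $T$, the pure second derivatives of $p_t$ exist and satisfy*
$$
|\partial_j^2p_t(u)|\le \frac{C}{\lambda_j}\,p_t(0)\qquad(|u|<\varepsilon,\ \ 1\le j\le d). \tag{H}
$$
*Put $\varphi_d=f_d(x)V_d(\varepsilon)R$. Then*
$$
|\varphi-\varphi_d|\le\eta\,\varphi_d,\qquad\text{where}\qquad
\eta=\frac{C\varepsilon^2}{2d}\sum_{j\le d}\frac1{\lambda_j}\ \le\ \frac{C\varepsilon^2}{2\lambda_d}.
$$
*In particular, (1) holds.*

If $Y$ and $T$ are independent, then (A-3) implies (H) and $R=R^{\rm u}$. In that case we recover the original statement word for word.

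### What is new

1. **The proof** (Section 2) is one telescoping sum. It needs no multivariate Taylor formula, gradient, Hessian or polar coordinates.
2. **The hypotheses are weaker and the bound is sharper** than in the corrected theorem. We do not use (A-1), (A-2), mixed derivatives, or any dimension other than $d$. The largest of the numbers $1/\lambda_j$ is replaced by their average.
3. **The smoothness hypothesis cannot be placed on the unconditional densities alone** (Section 3). Under (A-1)–(A-3) as printed, $\varphi\sim\varphi_d$ can fail with either correction factor. So the literal statement has no proof.
4. **The results in growing dimension follow quickly** and become stronger (Section 4).

Conditioning on $T$ comes from [4] and [2]. Changing one coordinate at a time is the classical replacement idea of Lindeberg [5]. We do not discuss the separate theorem of [2] on kernel estimation.

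## 2. Proof of Theorem 1

We use one fact from calculus. If $|g''|\le M$ between $-s$ and $s$, then
$$
\Big|\frac{g(s)+g(-s)}2-g(0)\Big|\le\frac{Ms^2}2. \tag{3}
$$

Fix $t<\varepsilon^2$ for which (H) holds. Let $B=\{u\in\mathbb R^d:|u|^2<\varepsilon^2-t\}$, and set
$$
I_j=\int_Bp_t(u_1,\dots,u_j,0,\dots,0)\,du\qquad(0\le j\le d).
$$
The two ends of this sequence are
$$
I_d=\mathbb P(\|X-x\|<\varepsilon\mid T=t),\qquad
I_0=p_t(0)|B|=p_t(0)V_d(\varepsilon)(1-t/\varepsilon^2)^{d/2}.
$$

Write $g(s)=p_t(u_1,\dots,u_{j-1},s,0,\dots,0)$. Since $B$ is invariant under $u_j\mapsto-u_j$, (3) and (H) give
$$
|I_j-I_{j-1}|
=\left|\int_B\Big(\frac{g(u_j)+g(-u_j)}2-g(0)\Big)du\right|
\le\frac{Cp_t(0)}{2\lambda_j}\int_Bu_j^2\,du
\le\frac{C\varepsilon^2}{2d\lambda_j}\,I_0 .
$$
The last step holds because the $d$ integrals $\int_Bu_j^2\,du$ are equal and their sum is at most $\varepsilon^2|B|$.

Summing over $j$ gives $|I_d-I_0|\le\eta I_0$. Now integrate over $t<\varepsilon^2$ against the law of $T$. This turns $I_d$ into $\varphi$ and, by (2), turns $I_0$ into $\varphi_d$. ∎

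The proof is complete, and it relies on nothing below.

**Remark 1 (the mixed terms).** The argument also closes a gap. The arXiv proof in [2] estimates $\int_B\sum_{i,j}u_iu_jH_{ij}(u)\,du$, where $H(u)$ is the Hessian at an intermediate point. It replaces $H_{ij}(u)$ by its bound and then uses $\int_Bu_iu_j\,du=0$ for $i\ne j$. This is not valid, since $H_{ij}$ depends on $u$ and $u_iu_j$ changes sign. Inserting absolute values can cost a factor of order $d$. In our proof the mixed terms never appear.

**Remark 2 (versions).** The same computation on a ball of radius $r\le\varepsilon$ gives
$$
\mathbb P(|Y|<r\mid T=t)=p_t(0)V_d(r)(1+O(r^2)),
$$
uniformly in $t$. Hence $\mathbb E\,p_T(0)=\lim_{r\to0}\mathbb P(|Y|<r)/V_d(r)$, which is the value at $x$ of any continuous version of $f_d$. Likewise, $R$ is the limit of the expectations conditioned on $|Y|<r$. So (2) involves no arbitrary choice on a null set.

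## 3. The hypothesis must be conditional

Let $\gamma$ be the standard normal density. The functions $\gamma$, $|\gamma'|$ and $|\gamma''|$ are all bounded by $\gamma(0)$. Hence a centred Gaussian element with positive eigenvalues satisfies both (H) and (A-3) at $x=0$, with $C=1$ and for every radius.

**Proposition 2.** *There is an $X$ satisfying (A-1)–(A-3) at $x=0$ such that, for $d=1$ and $\varepsilon\to0$,*
$$
\frac{\varphi}{f_1(0)V_1(\varepsilon)R}\to\infty
\qquad\text{and}\qquad
\frac{\varphi}{f_1(0)V_1(\varepsilon)R^{\rm u}}\to0 .
$$

**Proof.** *Construction.* Let $J$ be uniform on $\{-1,0,1\}$. Given $J$, let the $\theta_j$ be independent centred normal variables with standard deviations $12^{(-1)^jJ}/j$. We make one exception: when $J=0$, the variable $\theta_1$ has density $s^2\gamma(s)$.

Put $X=\sum_j\theta_j\xi_j$ for an orthonormal basis $(\xi_j)$. The $\theta_j$ are centred and uncorrelated. With $\kappa=(12^2+1+12^{-2})/3$, their variances are
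$$
\lambda_1=\kappa+2/3,\qquad \lambda_j=\kappa/j^2\quad(j\ge2).
$$
So they are the principal components of $X$, in order, and (A-1) and (A-2) hold.

*Verification of (A-3).* The density of $(j\theta_j)_{j\le n}$ is smooth and positive. It is the average of three product densities whose factors come from the list
$$
\gamma(w),\qquad w^2\gamma(w),\qquad 12\gamma(12w),\qquad \gamma(w/12)/12 .
$$
Choose $M\ge1$ such that $\|h'\|_\infty,\|h''\|_\infty\le M\|h\|_\infty$ for these four functions $h$.

In each product the scales $12$ and $1/12$, if present, alternate. Also $w^2\gamma(w)\le\gamma(0)$. So the suprema of the $n$ factors multiply to at most $12\gamma(0)^n$, and every second derivative of the density is bounded by $12M^2\gamma(0)^n$. The component $J=1$ shows that the density at $0$ is at least $\gamma(0)^n/3$. Rescaling, and using $j^2\lambda_j\le\lambda_1$, we obtain on all of $\mathbb R^n$
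$$
|\partial_i\partial_jf_n|\le36M^2\,ij\,f_n(0)\le\frac{36M^2\lambda_1}{\sqrt{\lambda_i\lambda_j}}\,f_n(0).
$$

*A Gaussian estimate.* Let the $Z_k$ be independent standard normal variables, and put
$$
F(r)=\mathbb P\Big(\sum_{k\ge1}Z_k^2/k^2<r^2\Big)>0 .
$$
For $r\le1$, apply Theorem 1 to $\sum_k Z_k\xi_k/k$ in dimension $m=\lfloor1/r\rfloor$, at the radii $r$ and $r/2$. In both cases $\eta\le1/2$. Halving the radius multiplies $V_m$ by $2^{-m}$ and does not increase the correction factor. Therefore
$$
F(r/2)\le3\cdot2^{-\lfloor1/r\rfloor}F(r). \tag{4}
$$

*The first limit.* Now take $d=1$, so that $T=\sum_{j\ge2}\theta_j^2$. For $k\ge1$, the variables $\theta_{2k}$ given $J=1$, and $\theta_{2k+1}$ given $J=-1$, have standard deviation at least $4/k$. Hence
$$
\mathbb P(T<\varepsilon^2\mid J=i)\le F(\varepsilon/4)\qquad(i=\pm1). \tag{5}
$$
The event $\{J=0,\ |\theta_1|<\varepsilon/2,\ T<\varepsilon^2/4\}$ shows that $\varphi\ge c\,\varepsilon^3F(\varepsilon/2)$ for small $\varepsilon$, with $c>0$. By (4),
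$$
F(\varepsilon/4)=o(\varphi). \tag{6}
$$
Since $s^2\gamma(s)$ vanishes at $0$, conditioning on $\theta_1=0$ gives no weight to $J=0$. Thus $R\le F(\varepsilon/4)=o(\varphi)$, which proves the first limit.

*The second limit.* By (5) and (6), the event $J\ne0$ contributes $o(\varphi)$ to $\varphi$. Given $J=0$, the variable $\theta_1$ is independent of $T$, and its density is at most $\varepsilon^2$ on $[-\varepsilon,\varepsilon]$. Hence
$$
(1-o(1))\,\varphi\le\varepsilon^2\,\mathbb E\big[2(\varepsilon^2-T)_+^{1/2}\big]=\varepsilon^2V_1(\varepsilon)R^{\rm u}. \qquad ∎
$$

## 4. Growing dimension

Suppose that all $\lambda_j>0$, and put $\tau_d=\sum_{j>d}\lambda_j$. Theorem 4 of [2], following [4, Theorem 4.2], states that for a suitable $d=d(\varepsilon)\to\infty$,
$$
\varphi=f_d(x)\exp\Big\{\frac d2\big[\log(2\pi e\varepsilon^2)-\log d+\delta\big]\Big\}. \tag{7}
$$
There are two cases.

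- For *super-exponential* decay, $\tau_d=o(\lambda_d)$, the claim is that $\delta\to0$.
- For *exponential* decay, $\tau_d=O(\lambda_d)$, the dimension satisfies $\varepsilon^2\le\alpha^2\lambda_d$. The claim is that $\delta$ tends to $0$ when first $\varepsilon\to0$ and then $\alpha\to\infty$.

In this section we assume (H), with one constant $C$, for all $d$ and all $\varepsilon\le\rho$. We also assume
$$
\mathbb E[T\mid Y=0]\le K\tau_d\qquad\text{for all }d. \tag{8}
$$
For independent scores, (A-1) and (A-2) give (8) with $K=1+C_1$. For dependent scores, (8) is the form that the moment bound used in [2] takes once $R$ is conditional. We assume it explicitly and do not claim that (A-2) implies it.

**Corollary 3.** *Under these assumptions, let $\tau_d=O(\lambda_d)$, and put $Q=\varphi/(f_d(x)V_d(\varepsilon))$.*

**(a)** *There is a choice $d(\varepsilon)\to\infty$ for which $Q$ stays between two positive constants as $\varepsilon\to0$. In particular, (7) holds with $\delta=O(d^{-1}\log d)$.*

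**(b)** *If $d$ is the largest integer with $\varepsilon^2\le\alpha^2\lambda_d$, then (7) holds with $\limsup_{\varepsilon\to0}|\delta|=O(\alpha^{-2})$ as $\alpha\to\infty$.*

**(c)** *$Q\to1$ along any sequence of pairs $(\varepsilon,d)$ with $\varepsilon\to0$, $d\lambda_{d+1}=o(\varepsilon^2)$ and $\varepsilon^2=o(d\lambda_d)$.*

**Proof.** Choose $a>1$ with $\tau_{j-1}\le a\lambda_j$ for all $j\ge1$. Then $\tau_j\le(1-1/a)\tau_{j-1}$, so
$$
\lambda_d\le\tau_{d-1}\le a(1-1/a)^{d-j}\lambda_j\qquad(j\le d).
$$
It follows that $\sum_{j\le d}1/\lambda_j\le a^2/\lambda_d$ and that $d\lambda_d\to0$.

For $d\ge2$ the function $s\mapsto(1-s)_+^{d/2}$ is convex and nonincreasing. Jensen's inequality and (8) give
$$
(1-Ka\lambda_{d+1}/\varepsilon^2)_+^{d/2}\le R\le1 .
$$
With $L=\max(Ca^2/2,Ka)$, Theorem 1 now yields
$$
\Big(1-\frac{L\varepsilon^2}{d\lambda_d}\Big)_+
\Big(1-\frac{L\lambda_{d+1}}{\varepsilon^2}\Big)_+^{d/2}
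\le Q\le1+\frac{L\varepsilon^2}{d\lambda_d}. \tag{9}
$$
This proves (c). For the other two parts, Stirling's formula gives $\delta=\frac2d\log Q+O(d^{-1}\log d)$.

For (a), take the largest $d$ with $2L\varepsilon^2\le d\lambda_d$. It exists for small $\varepsilon$ and tends to infinity. By (9),
$$
\frac12\Big(1-\frac{2L^2}{d+1}\Big)_+^{d/2}\le Q\le\frac32,
$$
and the left side tends to $e^{-L^2}/2$.

For (b), let $\alpha^2>L$. Again $d\to\infty$, and (9) gives
$$
(1-L\alpha^2/d)_+\,(1-L/\alpha^2)^{d/2}\le Q\le1+L\alpha^2/d .
$$
So $\limsup|\delta|\le-\log(1-L/\alpha^2)$. ∎

Theorem 3 of [2] claims more when $d\tau_d=o(\lambda_d)$, namely that $Q\to1$ for some choice $d(\varepsilon)\to\infty$. Its argument concerns the ranges $d\tau_d\ll\varepsilon^2\ll\lambda_d$, which are contained in those of (c). These ranges do not cover all small radii, and the claim fails even for Gaussian elements. Thus (a) cannot be improved to $Q\to1$.

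**Proposition 4.** *Let $X$ be centred Gaussian with $\lambda_j=e^{-j^2}$, and let $x=0$. For every choice $d(\varepsilon)\to\infty$, we have $\limsup Q\le2^{-1/2}$ along the radii $\varepsilon^2=n\lambda_n$.*

**Proof.** The sequence $j\lambda_j$ is decreasing.

If $d<n$, then $\varepsilon^2\le(d+1)\lambda_{d+1}$. Since $Y$ is independent of $T$ and $f_d$ is largest at $0$,
$$
Q\le R\le\mathbb E\exp\Big(-\frac{d\,\theta_{d+1}^2}{2\varepsilon^2}\Big)
=\Big(1+\frac{d\lambda_{d+1}}{\varepsilon^2}\Big)^{-1/2}
\le\Big(1+\frac d{d+1}\Big)^{-1/2}.
$$

If $d\ge n$, then $\varepsilon^2\ge d\lambda_d$. With $U$ uniform in the unit ball of $\mathbb R^d$,
$$
Q\le\frac{\mathbb P(|Y|<\varepsilon)}{f_d(0)V_d(\varepsilon)}
=\mathbb E\exp\Big(-\sum_{j\le d}\frac{\varepsilon^2U_j^2}{2\lambda_j}\Big)
\le\mathbb E\,e^{-dU_d^2/2}.
$$
The density of $\sqrt d\,U_d$ is proportional to $(1-s^2/d)_+^{(d-1)/2}$. This function tends to $e^{-s^2/2}$ and is at most $e^{-s^2/4}$ for $d\ge2$. By dominated convergence, the last expectation tends to $2^{-1/2}$.

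Both upper bounds depend only on $d$ and tend to $2^{-1/2}$. ∎
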